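\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Dispersive estimates]{A short proof of the dispersive estimates with a zero energy resonance or eigenvalue in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H=-\Delta+V$ act on $L^2(\R^3)$, with $V$ real and
\begin{equation}\label{decay}
|V(x)|\le C\jb{x}^{-\beta},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\end{equation}
We write $P_{ac}$ for the projection onto the absolutely continuous subspace of $H$. A \emph{resonance function} is a distributional solution of $H\psi=0$ which lies in $L^{2,-\sigma}=\jb{x}^{\sigma}L^2$ for every $\sigma>\frac12$, but not in $L^2$. If there is no such function and zero is not an eigenvalue, then for large classes of potentials $e^{itH}P_{ac}$ decays like $t^{-3/2}$ from $L^1$ to $L^\infty$, see \cite{JSS,RodSch,GS,BG}. Otherwise the rate can drop to $t^{-1/2}$, as Rauch \cite{Rauch}, Jensen and Kato \cite{JK}, and Murata \cite{Mur} showed in weighted $L^2$ spaces.

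The corresponding $L^1\to L^\infty$ estimates were found independently by Erdo\u{g}an and Schlag \cite{ES} and by Yajima \cite{Y}. We give a short proof of both theorems of \cite{ES}. They are stated there for $\beta>12$, and quoted in \cite{Sch} for $\beta>10$. Our argument needs $\beta>9$. The first theorem concerns a pure resonance.

\begin{theorem}\label{T1}
Let \eqref{decay} hold with $\beta>9$. Suppose that $H$ has a resonance function and that $\ker H=\{0\}$ in $L^2$. Then there is a bounded real resonance function $\psi$ with $\int V\psi=\sqrt{4\pi}$, and the rank one operator with kernel
\begin{equation}\label{Ft}
F_t(x,y)=\frac{e^{i\pi/4}}{\sqrt\pi}\,e^{-i|x|^2/4t}\psi(x)\;e^{-i|y|^2/4t}\psi(y)
\end{equation}
satisfies
\begin{equation}\label{main}
\big\|e^{itH}P_{ac}-t^{-1/2}F_t\big\|_{1\to\infty}\le Ct^{-3/2},\qquad t>0.
\end{equation}
The norm $\|F_t\|_{1\to\infty}=\pi^{-1/2}\|\psi\|_\infty^2$ is finite, positive, and independent of $t$.
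\end{theorem}

The second theorem places no restriction on zero energy.

\begin{theorem}\label{T2}
Let \eqref{decay} hold with $\beta>9$. Then \eqref{main} holds for a family of operators $F_t$, given by \eqref{Ft2} below, with $\sup_{t>0}\|F_t\|_{1\to\infty}<\infty$.
\end{theorem}

The difficulty is to invert the Birman--Schwinger operator $A(\lambda)$ near $\lambda=0$ with enough control in $\lambda$. Earlier proofs construct the inverse according to the type of the threshold. In \cite{ES} one applies the Jensen--Nenciu lemma \cite{JN} twice, identifies the null spaces that appear, proves that the process stops, and estimates the Fourier transforms of the resulting nested Neumann series. Yajima starts from the expansions of \cite{JK}, and Beceanu \cite{B} follows his scheme in operator-valued Wiener algebras. These last two papers prove more than we do. They allow slower decay ($\beta>4$ in Theorem~\ref{T1} and $\beta>6$ in Theorem~\ref{T2} suffice in \cite{B}), and they obtain an $F_t$ of finite rank in all cases.

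We avoid the construction by applying the analytic Fredholm theorem to the quadratic Taylor polynomial of $A(\lambda)$. Self-adjointness of $H$ forces the inverse of this polynomial to have a pole of order at most two, and the cubic Taylor remainder is then a small perturbation (Lemma~\ref{L:pole}). Both theorems reduce to a moment bound for one scalar function. No classification of zero energy states is needed. There is also no energy cutoff, so the high energy estimate, which \cite{ES} takes from \cite{GS}, is included in the proof.

Several ingredients are borrowed. For compactly supported $V$, where $A(\lambda)$ is itself entire, bounding the order of the pole by the spectral theorem is standard, see \cite[Section~3.3]{DZ}. Finite Laurent expansions for inverses of non-analytic Fredholm families are studied abstractly in \cite{LM}. Lemma~\ref{L:born} is the argument of Rodnianski and Schlag \cite{RodSch}. The finite Born expansion and the removal of the phase $e^{i\lambda|x|}$ in \eqref{phi} come from the high energy analysis of Goldberg and Schlag \cite{GS}, who point to earlier work of Yajima for such kernels. Taking the Fourier transform in $\lambda$ is common to \cite{GS,ES,B}, and formula \eqref{Ft} is due to Yajima \cite{Y}.

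\section{Scalar case}

From now on $\beta>9$. We use the bilinear pairing $(f,g)=\int fg$, and $\|\cdot\|$ is the operator norm on $L^2$. For $\Im\lambda>0$ and $\Re\lambda\ne0$ put
\[
R_V(\lambda)=(H-\lambda^2)^{-1},\qquad
R_0(\lambda)(x,y)=\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}.
\]
The second formula defines $R_0(\lambda)$ for all $\Im\lambda\ge0$. Apart from the spectral theorem, we rely on two classical results.

\smallskip\noindent
\emph{The limiting absorption principle} (Agmon \cite{Ag}, together with Kato's theorem \cite{Ka} that there are no positive eigenvalues). Let $\sigma>\frac12$. As operators from $L^{2,\sigma}$ to $L^{2,-\sigma}$, both $R_0(\lambda)$ and $R_V(\lambda)$ extend norm continuously to real $\lambda\neq0$, and $R_0(\lambda)$ has norm $O(|\lambda|^{-1})$ for real $|\lambda|\ge1$. Moreover, $P_{ac}=\mathbf 1_{(0,\infty)}(H)$.

\smallskip\noindent
\emph{The analytic Fredholm theorem} \cite[Theorem VI.14]{RS}. If $K(\lambda)$ is an entire family of compact operators and $I+K(\lambda)$ is invertible at one point, then $(I+K(\lambda))^{-1}$ is meromorphic on $\C$.

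\smallskip
Let $v=|V|^{1/2}$, let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, and let $w=Uv$. Set
\[
W(\lambda)=vR_0(\lambda)v,\qquad A(\lambda)=U+W(\lambda).
\]
Since $\beta-6>3$, we have $\jb{x}^3v\in L^2$ and
\begin{equation}\label{weight}
\int_{\R^3}\frac{\jb{u}^6|V(u)|}{|x-u|^2}\,du\lesssim\jb{x}^{-2}.
\end{equation}
To see \eqref{weight}, note that the region $|x-u|>\jb{x}/2$ contributes $O(\jb{x}^{-2})$, while its complement, on which $\jb{u}\ge\jb{x}/2$, contributes $O(\jb{x}^{7-\beta})$. For real $\lambda$ the kernel of $\partial_\lambda^jW$ is dominated by $v(x)|x-y|^{j-1}v(y)$, which is therefore square integrable for $0\le j\le4$. Thus $W$ is a $C^4$ family of compact operators on the real line, and
\begin{equation}\label{W}
\|\partial_\lambda^jW(\lambda)\|\lesssim1\quad(0\le j\le4),\qquad
\|W(\lambda)\|\lesssim\jb{\lambda}^{-1}.
\end{equation}

The resolvent identities $R_0-R_V=R_0VR_V=R_VVR_0$ give
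\begin{equation}\label{res}
A^{-1}=U-wR_Vw,\qquad R_V=R_0-R_0vA^{-1}vR_0,
\end{equation}
and these formulas persist for real $\lambda\neq0$ by continuity. In particular $A(\lambda)$ is invertible for such $\lambda$. By \eqref{W}, $A^{-1}$ and its first four derivatives are bounded for real $|\lambda|\ge1$. Iterating $A^{-1}=U-UWA^{-1}$ five times in \eqref{res}, we get
\begin{equation}\label{born}
R_V=\sum_{j=0}^5R_0(-VR_0)^j-R_0vEvR_0,\qquad E=(-UW)^5A^{-1}.
\end{equation}

To make all integrals converge at infinity we use a complex time $\tau$ with $\Im\tau>0$. Let $f,g$ be bounded and compactly supported. Stone's formula, with the energy written as $\lambda^2$, reads
\begin{equation}\label{stone}
(e^{i\tau H}P_{ac}f,g)=\frac1{\pi i}\pv\int_\R e^{i\tau\lambda^2}\lambda\,(R_V(\lambda)f,g)\,d\lambda .
\end{equation}
Indeed, the integral over $|\lambda|>\delta$ represents $e^{i\tau H}\mathbf 1_{(\delta^2,\infty)}(H)$. We evaluate \eqref{stone} by means of the Gaussian integral
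\[
G_\tau(s)=\int_\R e^{i\tau\lambda^2+i\lambda s}\,d\lambda=\Big(\frac{\pi i}{\tau}\Big)^{1/2}e^{-is^2/4\tau},\qquad s\in\R.
\]
The last expression extends continuously to real $\tau>0$, and
\begin{equation}\label{G}
|G_\tau(s)|\lesssim|\tau|^{-1/2},\qquad |G_\tau'(s)|\lesssim|s|\,|\tau|^{-3/2}.
\end{equation}

\begin{lemma}\label{L:born}
Each term $R_0(-VR_0)^j$ in \eqref{born} contributes $O(|\tau|^{-3/2}\|f\|_1\|g\|_1)$ to \eqref{stone}.
\end{lemma}

\begin{proof}
Put $x_0=x$, $x_{j+1}=y$, $\rho_k=|x_k-x_{k+1}|$, and $\ell=\rho_0+\dots+\rho_j$. The kernel of the term is a constant times
\[
\int_{\R^{3j}}e^{i\lambda\ell}\,\frac{V(x_1)\cdots V(x_j)}{\rho_0\cdots\rho_j}\,dx_1\cdots dx_j .
\]
Integration in $\lambda$ replaces $e^{i\lambda\ell}$ by $-iG_\tau'(\ell)=O(\ell|\tau|^{-3/2})$. It therefore suffices to show that
\[
\int_{\R^{3j}}\ell\,\frac{|V(x_1)\cdots V(x_j)|}{\rho_0\cdots\rho_j}\,dx_1\cdots dx_j\le(j+1)M^j,
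\qquad M=\sup_z\int\frac{|V(u)|}{|z-u|}\,du<\infty.
\]
Since $\ell\ge|x-y|$, this also justifies the change in the order of integration. The summand $\rho_k$ of $\ell$ cancels one denominator. We then integrate in the order $x_k,\dots,x_1$ and $x_{k+1},\dots,x_j$, and each integration gives a factor of at most $M$.
\end{proof}

\subsection{The resolvent near zero energy}

It remains to treat the last term in \eqref{born}. In this subsection $p=2$; if zero is not an eigenvalue, we also allow $p=1$.

\begin{lemma}\label{L:pole}
The function $\lambda^pA(\lambda)^{-1}$ extends to a $C^{4-p}$ family of bounded operators on $\R$.
\end{lemma}

\begin{proof}
Only the point $\lambda=0$ is in question. Let
\[
T(\lambda)=A(0)+\lambda A'(0)+\tfrac12\lambda^2A''(0),\qquad\lambda\in\C.
\]
For $\Im z\ge0$ one has $|e^{iz}-1-iz+z^2/2|\le|z|^3/6$. So the kernel of $A-T$ is dominated by $|\lambda|^3v(x)|x-y|^2v(y)$, and
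\begin{equation}\label{taylor}
\|A(\lambda)-T(\lambda)\|\lesssim|\lambda|^3,\qquad\Im\lambda\ge0.
\end{equation}

Let $\lambda\to0$ along the ray $\arg\lambda=\pi/4$, on which $\lambda^2$ is purely imaginary. By the spectral theorem, $\|\lambda^2R_V(\lambda)\|\le1$ and $\lambda^2R_V(\lambda)\to-P_0$ strongly, where $P_0$ is the orthogonal projection onto $\ker H$. By \eqref{res},
\[
\|A(\lambda)^{-1}\|\lesssim|\lambda|^{-2},\qquad\lambda^2A(\lambda)^{-1}\to wP_0w\quad\text{strongly}.
\]
In view of \eqref{taylor}, $T(\lambda)$ is invertible for small $\lambda$ on the ray, and $\|T^{-1}-A^{-1}\|\lesssim|\lambda|^{-2+3-2}$. Hence $\lambda^2T(\lambda)^{-1}\to wP_0w$ strongly as well.

Now $UT(\lambda)-I$ is entire and compact, so $T^{-1}$ is meromorphic. The limit just found shows that its pole at zero has order at most two, and that the coefficient of $\lambda^{-2}$ is $wP_0w$. This coefficient vanishes if zero is not an eigenvalue. Thus $Q(\lambda)=\lambda^pT(\lambda)^{-1}$ is analytic near zero.

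On the real line, $A-T$ is $C^4$ and vanishes to third order at zero. By Taylor's formula with integral remainder, $Z=\lambda^{-p}(A-T)$ is $C^{4-p}$, and $Z(0)=0$. Since $A=(I+ZQ)T$, we have
\[
\lambda^pA(\lambda)^{-1}=Q(\lambda)\big(I+Z(\lambda)Q(\lambda)\big)^{-1}
\]
for small real $\lambda\ne0$. The right-hand side is $C^{4-p}$ near zero.
\end{proof}

Next we pass from operators to scalars. For real $\lambda$ define
\begin{equation}\label{phi}
\phi_x(\lambda)(u)=v(u)\,\frac{e^{i\lambda(|x-u|-|x|)}}{4\pi|x-u|},\qquad
a_{x,y}(\lambda)=\big(\lambda^pE(\lambda)\phi_y(\lambda),\phi_x(\lambda)\big).
\end{equation}
Because $\big||x-u|-|x|\big|\le|u|$, estimate \eqref{weight} shows that $\phi_x$ is $C^3$ with values in $L^2$, and
\begin{equation}\label{phibound}
\|\partial_\lambda^j\phi_x(\lambda)\|_2\lesssim\jb{x}^{-1},\qquad0\le j\le3.
\end{equation}
Throughout we write $r=|x|+|y|$, so that $r\le\jb{x}\jb{y}$. In this notation
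\begin{equation}\label{kernel}
[R_0vEvR_0](x,y)=\lambda^{-p}e^{i\lambda r}a_{x,y}(\lambda).
\end{equation}

\begin{lemma}\label{L:rep}
We have $a_{x,y}(\lambda)=\int_\R e^{i\lambda s}h_{x,y}(s)\,ds$, where
\begin{equation}\label{moment}
\int_\R\jb{s}^{3-p}|h_{x,y}(s)|\,ds\lesssim\frac1{\jb{x}\jb{y}}.
\end{equation}
Moreover, $\|e^{itH}P_{ac}-K_t\|_{1\to\infty}\lesssim t^{-3/2}$ for all $t>0$, where
\begin{equation}\label{K}
K_t(x,y)=\int_\R h_{x,y}(s)\,\Phi_t(r+s)\,ds,\qquad
\Phi_t(s)=\begin{cases}\dfrac i\pi\,G_t(s),&p=1,\\[3mm]
-\dfrac1\pi\displaystyle\int_0^sG_t(\rho)\,d\rho,&p=2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:pole}, $\lambda^pE$ is $C^{4-p}$ on $\R$. Let $0\le j\le4-p$. For $|\lambda|\ge1$, every term of $\partial_\lambda^jE$ contains at least $5-j$ undifferentiated factors $W$. Hence \eqref{W} gives $\|\partial_\lambda^j(\lambda^pE)\|\lesssim|\lambda|^{p+j-5}\le|\lambda|^{-1}$ there. Together with \eqref{phibound}, this yields
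\[
|\partial_\lambda^ja_{x,y}(\lambda)|\lesssim\jb{\lambda}^{-1}\jb{x}^{-1}\jb{y}^{-1},\qquad\lambda\in\R.
\]
Plancherel's theorem gives $\|\jb{s}^{4-p}h_{x,y}\|_2\lesssim\jb{x}^{-1}\jb{y}^{-1}$, and \eqref{moment} follows by Cauchy--Schwarz.

By \eqref{kernel}, the last term in \eqref{born} contributes to \eqref{stone}, over the set $|\lambda|>\delta$, the kernel
\[
\int_\R h_{x,y}(s)\,\Phi^\delta_\tau(r+s)\,ds,\qquad
\Phi_\tau^\delta(s)=\frac i\pi\int_{|\lambda|>\delta}e^{i\tau\lambda^2+i\lambda s}\lambda^{1-p}\,d\lambda .
\]
When $p=2$, symmetry lets us replace $e^{i\lambda s}/\lambda$ by $i\sin(\lambda s)/\lambda=i\int_0^s\cos(\lambda\rho)\,d\rho$. So in both cases $|\Phi_\tau^\delta(s)|\le C_\tau\jb{s}$, and $\Phi^\delta_\tau\to\Phi_\tau$ as $\delta\to0$. Also $|\Phi_\tau(s)|\lesssim|\tau|^{-1/2}\jb{s}$ by \eqref{G}, while \eqref{moment} implies
\begin{equation}\label{uniform}
\sup_{x,y}\int_\R\jb{r+s}\,|h_{x,y}(s)|\,ds<\infty .
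\end{equation}
Dominated convergence allows us to let $\delta\to0$ and then $\tau\to t$. With Lemma~\ref{L:born} we obtain
\[
|((e^{itH}P_{ac}-K_t)f,g)|\lesssim t^{-3/2}\|f\|_1\|g\|_1 .\qedhere
\]
\end{proof}

\subsection{Dispersive estimate when zero is only a resonance}

Assume the hypotheses of Theorem~\ref{T1} and take $p=1$. We first compute $a_{x,y}(0)$.

\begin{lemma}\label{L:residue}
There is a bounded real resonance function $\psi$ such that $\int V\psi=\sqrt{4\pi}$ and $a_{x,y}(0)=-i\psi(x)\psi(y)$.
\end{lemma}

\begin{proof}
Take a resonance function $\psi$. Passing to its real or imaginary part, we may assume that it is real. Let $\eta=w\psi\in L^2$. By \eqref{phibound}, $R_0(0)V\psi(x)=(\eta,\phi_x(0))=O(\jb{x}^{-1})$. Hence $\psi+R_0(0)V\psi$ is a harmonic function in $L^{2,-1}$. Its averages over balls of large radius $\rho$ about a fixed point are $O(\rho^{-1/2})$, so it vanishes. Thus
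\begin{equation}\label{psi}
\psi(x)=-(\eta,\phi_x(0)).
\end{equation}
It follows that $\psi$ is bounded, that $\eta\ne0$, and that $A(0)\eta=v(\psi+R_0(0)V\psi)=0$.

Let $N(\lambda)=\lambda A(\lambda)^{-1}$ and $B=N(0)$. Evaluating and differentiating $AN=NA=\lambda I$ at zero gives
\[
A(0)B=BA(0)=0,\qquad N'(0)A(0)+BA'(0)=I .
\]
Since $A'(0)=\frac i{4\pi}(\,\cdot\,,v)v$, the last identity shows that
\begin{equation}\label{ker}
\xi=\frac i{4\pi}(\xi,v)\,Bv\qquad\text{for all }\xi\in\ker A(0).
\end{equation}
Therefore $\ker A(0)=\C\eta$ and $(\eta,v)=\int V\psi\ne0$. Rescale $\psi$ so that $(\eta,v)=\sqrt{4\pi}$.

The range of $B$ lies in $\C\eta$. Also, $B$ vanishes on the range of the self-adjoint operator $A(0)$, which is dense in $\eta^\perp$. So $B=b\,(\,\cdot\,,\eta)\eta$ for some $b\in\C$, and \eqref{ker} with $\xi=\eta$ gives $b=-i$. Finally, $A(0)B=0$ means $-UW(0)B=B$, so the value of $\lambda E(\lambda)$ at zero is $B$. By \eqref{psi},
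\[
a_{x,y}(0)=(B\phi_y(0),\phi_x(0))=-i\psi(x)\psi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\int h_{x,y}=a_{x,y}(0)=-i\psi(x)\psi(y)$, formulas \eqref{Ft} and \eqref{K} give
\[
K_t(x,y)-t^{-1/2}F_t(x,y)=\frac{ie^{i\pi/4}}{\sqrt{\pi t}}\int_\R h_{x,y}(s)\Big[e^{-i(r+s)^2/4t}-e^{-i(|x|^2+|y|^2)/4t}\Big]\,ds .
\]
The bracket is bounded by
\[
\frac{2|x||y|+2r|s|+s^2}{4t}\lesssim\frac{\jb{x}\jb{y}\jb{s}^2}{t}.
\]
By \eqref{moment} with $p=1$, the difference is $O(t^{-3/2})$ uniformly in $x$ and $y$. Now \eqref{main} follows from Lemma~\ref{L:rep}. The norm of $F_t$ is read off from \eqref{Ft}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $p=2$ and $F_t=t^{1/2}K_t$, that is,
\begin{equation}\label{Ft2}
F_t(x,y)=-\frac{e^{i\pi/4}}{\sqrt\pi}\int_\R h_{x,y}(s)\int_0^{r+s}e^{-i\rho^2/4t}\,d\rho\,ds .
\end{equation}
Lemma~\ref{L:rep} gives \eqref{main}. The inner integral is at most $|r+s|$ in absolute value, so $\sup_{t,x,y}|F_t(x,y)|<\infty$ by \eqref{uniform}.
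\end{proof}

\end{document}
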